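\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Tunneling between homogeneous wells]{Tunneling between singular or degenerate wells in any dimension}
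\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical Schrödinger operator on $\R^d$ with two symmetric wells at which the potential is asymptotically homogeneous of degree $\alpha>0$. This includes conical wells and degenerate smooth wells, for which the known tunneling formulas are one-dimensional. We find the asymptotics of the first spectral gap, with its constant, under hypotheses on the Agmon geodesics which hold after an arbitrarily small perturbation when $\alpha\geq\frac23$. The power of $h$ in the prefactor depends on the angular Hessian of the well, and it can be irrational for a polynomial potential. With no hypothesis on the geodesics, we determine the gap up to a power of $h$.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{About semiclassical tunneling in higher dimensions}

We are concerned with the bottom of the spectrum of
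\[
\LL=-h^2\Delta+V(x)
\]
on $L^2(\R^d)$, as $h\to0$. When the potential has two symmetric minima, the first two eigenvalues are exponentially close, and the tunneling problem asks for the asymptotics of their difference. As Harrell showed \cite{Harrell}, this requires a precise description of the one-well groundstate far from the well.

For non-degenerate minima, the problem is solved in every dimension. Simon \cite{Simon} identified the exponential rate as the Agmon distance $S_0$ between the wells. Helffer and Sjöstrand \cite{HS} proved that the gap behaves like $Kh^{1/2}e^{-S_0/h}$ when the minimal geodesics are non-degenerate. Later developments, such as the formulas in terms of periodic orbits \cite{BDS,AR} or the extension to vector bundles \cite{KR}, also assume that the wells are quadratic.

For other wells, the formulas that we know of are one-dimensional. Martinez and Rouleux \cite[Corollaire 3.2]{MR88} treated degenerate minima in 1988. Recently Guedes Bonthonneau, Morin and Raymond \cite{GMR} treated linear and $V$-shaped wells by means of an Airy Ansatz, and suggested using other special functions for other wells. When $d\geq2$, no special function is available. The local model is in general not separable, and its groundstate has no WKB expansion near the origin. One has to carry information from the microscopic scale of the well to a fixed distance, through about $|\log h|$ dyadic scales, without losing a constant factor. We do this here for homogeneous wells of any degree in any dimension.

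\subsection{The problem under consideration}

We begin with one well.

\begin{assumption}\label{hyp}
The function $V$ is continuous on $\R^d$, smooth and positive on $\R^d\setminus\{0\}$, and $\liminf_{|x|\to\infty}V>0$. There exist $\alpha,\delta>0$ and a smooth function $v>0$ on $\mathbb S^{d-1}$ such that, with $V_0(r\omega)=r^\alpha v(\omega)$, we have $\nabla^j(V-V_0)=\OO(|x|^{\alpha+\delta-j})$ near $0$ for all $j\geq0$.
\end{assumption}

Throughout, we let
\[
m=1+\tfrac\alpha2,\qquad \ell=h^{1/m}.
\]
The length $\ell$ is the size of the well. We denote by $\lambda$ and $f$ the first eigenvalue and the positive normalized groundstate of $\LL$, and by $E$ and $U$ those of $-\Delta+V_0$. We write $\Phi_\lambda$ and $\Psi_E$ for the distances to $0$ in the metrics $(V-\lambda)_+\dd x^2$ and $(V_0-E)_+\dd x^2$, and we set $\Phi=\Phi_0$, $\Psi=\Psi_0$. Unless otherwise stated, geodesics refer to $V\dd x^2$ and are parametrized by Euclidean arclength.

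\begin{definition}\label{def}
A direction $\omega_0\in\mathbb S^{d-1}$ is \emph{stable} if, for some $\eps\in(0,\frac14)$, the ray $\R_+\omega_0$ is minimal for the metric $(1-\eps|\omega-\omega_0|^2)V_0\,\dd x^2$. In this case $\omega_0$ is a critical point of $v$. We denote by $\mu_1,\dots,\mu_{d-1}$ the eigenvalues of $\mathrm{Hess}\,v(\omega_0)/v(\omega_0)$, and we let
\[
\nu_j=\sqrt{1+\frac{8\mu_j}{(\alpha+2)^2}},\qquad \nu(\omega_0)=\sum_{j=1}^{d-1}\nu_j,\qquad
\beta=\frac\alpha4+\frac{d-1}2+\frac m4\sum_{j=1}^{d-1}(\nu_j-1).
\]
A minimal geodesic $\gamma:[0,L]\to\R^d$ starting at $0$ is \emph{admissible} if $\gamma'(s)=\omega_0+\OO(s^\delta)$ for some $\delta>0$ and some stable direction $\omega_0$ such that
\begin{equation}\label{eq.small}
\nu_j>\frac{2-3\alpha}{2+\alpha}\quad\text{for all }j.
\end{equation}
\end{definition}

The $\nu_j$ are real and positive (Lemma \ref{lem.stable}), so \eqref{eq.small} is automatic for $\alpha\geq\frac23$. Proposition \ref{prop.generic} below gives large classes of wells for which all minimal geodesics are admissible.

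We say that a normal Jacobi field along $\gamma$ is \emph{issued from the well} if its Euclidean norm is $\OO(s^{1-m/2})$. These fields form a space of dimension $d-1$ (Lemma \ref{lem.riccati}). If $J(s)$ is the matrix of a basis of this space in a parallel orthonormal frame of the Euclidean normal bundle, we let
\[
k=\sqrt{V\circ\gamma},\qquad M=kJ'J^{-1},\qquad a=(k\det J)^{-\frac12}.
\]
The basis is normalized so that $a(s)\sim s^{-\beta}$ as $s\to0$.

\begin{theorem}\label{thm.one}
Under Assumption \ref{hyp}, let $\gamma:[0,L]\to\R^d$ be admissible with direction $\omega_0$. Then the limit
\[
C(\omega_0)=\lim_{r\to+\infty}r^{\beta}e^{\Psi_E(r\omega_0)}U(r\omega_0)
\]
exists in $(0,+\infty)$ and, for every $s\in(0,L)$, as $h\to0$,
\[
f(\gamma(s))=C(\omega_0)\,\ell^{\beta-\frac d2}\,a(s)\,e^{-\Phi_\lambda(\gamma(s))/h}\,(1+o(1)).
\]
\end{theorem}

By a \emph{symmetric double well} we mean a potential $W$ which satisfies Assumption \ref{hyp} with two points $x_\pm$ in place of the origin, and which is invariant under an isometric involution $\iota$ exchanging them. Let $\lambda_1<\lambda_2$ be the first eigenvalues of $-h^2\Delta+W$. Let $S(\lambda)$ be the distance from $x_-$ to $x_+$ for $(W-\lambda)_+\dd x^2$, and $S_0=S(0)$.

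An \emph{instanton} is a minimal geodesic $\gamma$ from $x_-$ to $x_+$. It is admissible if its two halves are; their directions are then denoted by $\omega_\pm$, and they define functions $a_\pm$, $M_\pm$ along $\gamma$. It is \emph{non-degenerate} if no non-zero Jacobi field is issued from both wells. For quadratic wells, this is the usual condition of \cite{HS}. Finally, $S_\gamma(\lambda)$ is defined like $S(\lambda)$, but using only the paths that meet a sufficiently small fixed ball around the Agmon midpoint of $\gamma$. If the instanton is unique up to symmetry, then $S_\gamma(\lambda)=S(\lambda)$ for small $\lambda$. Here is the main theorem.

\begin{theorem}\label{thm.two}
Let $W$ be a symmetric double well with finitely many instantons, all admissible and non-degenerate. Then, as $h\to0$,
\[
\lambda_2-\lambda_1=(1+o(1))\sum_\gamma K_\gamma\,h^{\frac{2\alpha}{\alpha+2}+\frac{\nu(\omega_-)+\nu(\omega_+)}{4}}\,e^{-S_\gamma(\lambda_1)/h},
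\]
where
\[
K_\gamma=4(2\pi)^{\frac{d-1}2}\,C(\omega_-)C(\omega_+)\,\frac{k\,a_-a_+}{\sqrt{\det(M_-+M_+)}}>0,
\]
the last quotient being constant along $\gamma$. At the price of replacing $K_\gamma$ by another positive constant, one may replace $S_\gamma(\lambda_1)$ by $\int_\gamma\sqrt{(W-\lambda_1)_+}\,\dd s$ if $\alpha>\frac23$ or if $\gamma$ is straight, and by $S_0$ if $\alpha>2$.
\end{theorem}

For instance (see Section \ref{sec.examples}), the operator $-h^2\Delta+((1-x_1^2)^2+x_2^2)^2$ on $\R^2$ satisfies, for some $K>0$,
\begin{equation}\label{eq.example}
\lambda_2-\lambda_1\sim K\,h^{\frac43+\frac{\sqrt3}{6}}\,e^{-\frac{16}{15h}}.
\end{equation}
The next two statements say when the hypotheses hold, and what remains true without them. Constant functions count as Morse--Bott functions.

\begin{proposition}\label{prop.generic}
\begin{enumerate}[\rm(i)]
\item If $v$ is a Morse--Bott function, every minimal geodesic starting at the well satisfies $\gamma'(s)=\omega_0+\OO(s^\delta)$ for some $\omega_0$ and $\delta>0$. It is admissible if $\omega_0$ is a global minimum of $v$, or if $\{V_0\leq1\}$ is convex with positively curved boundary. In particular, it is always admissible when $V_0$ is radial or is a power of a quadratic form.
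\item Let $\alpha\geq\frac23$. For a dense open set of profiles $v$, all minimal geodesics starting at the well are admissible. A symmetric double well with such a profile satisfies the hypotheses of Theorem \ref{thm.two} after an arbitrarily small perturbation in $\mathscr C_0^\infty(\R^d\setminus\{x_\pm\})$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop.rough}
For every symmetric double well, there exists $C>0$ such that, for small $h$,
\[
h^{C}e^{-S(\lambda_1)/h}\leq\lambda_2-\lambda_1\leq h^{-C}e^{-S(\lambda_1)/h}.
\]
\end{proposition}

\begin{remark}
When $d=1$, the geometric hypotheses are void and $\nu=0$. We then recover the leading term of the formula of \cite{MR88} and, for $\alpha=1$, the formula for $V$-shaped wells of \cite[Section 4.2]{GMR}. When $V_0$ is a quadratic form, the $\nu_j$ are ratios of frequencies, and each end of $\gamma$ contributes a factor $h^{-(1+\nu(\omega_\pm))/4}$ to $e^{(S_0-S_\gamma(\lambda_1))/h}$. The $\nu_j$ cancel, which leaves the power $h^{1/2}$ of \cite{HS}. This cancellation is special to $\alpha=2$. We obtain leading terms only, and we treat neither wells on a Dirichlet boundary nor wells of mixed degree such as $x_1^2+x_2^4$.

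Several ingredients are borrowed. The quasimode is a Gaussian beam \cite{Ralston} with a real phase, and its barrier is modeled on the Lyapunov functions used for Markov processes \cite{MT}. The use of trajectories at the energy of the groundstate appears in \cite{BDS,AR}, and stability factors of such trajectories occur in the physics literature \cite{CW}. Minimal geodesics of homogeneous potentials are studied in celestial mechanics \cite{McGehee,BTV}. Exponents depending on an angular Hessian also arise in scattering by potentials of degree zero \cite{HMV}. The new step is the matching between the beam and the unknown function $U$, with errors that are summable over all intermediate scales.
\end{remark}

\subsection{Organization of the article}
In Section \ref{sec.2}, we introduce the quasimode and state the two estimates on which everything rests. They are proved in Section \ref{sec.3}, together with Theorem \ref{thm.one}. Section \ref{sec.4} contains the proofs of Theorem \ref{thm.two} and of Propositions \ref{prop.rough} and \ref{prop.generic}, and a family of examples.

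\section{Main insights}\label{sec.2}

In this section and the next one, $\gamma:[0,L]\to\R^d$ is admissible and $0<s_0<s_1<s_2<s_3<L$ are fixed. We decrease $\delta$ whenever convenient.

\subsection{The Agmon distance near a geodesic}

Let $(n_j)$ be an orthonormal frame normal to $\gamma$ with $n_j'=-\kappa_j\gamma'$, and write $x=\gamma(s)+\sum_j y_jn_j(s)$. The Euclidean metric becomes $g^2\dd s^2+\dd y^2$ with $g=1-\kappa\cdot y$. The geodesic equation $\gamma''=\frac12(\nabla\log V)^\perp$ gives $\gamma^{(j+1)}=\OO(s^{-j})$. Interpolating on dyadic intervals with $\gamma'-\omega_0=\OO(s^\delta)$, we get $\kappa^{(j)}=\OO(s^{\delta-1-j})$. Hence the $n_j$ have limits at $0$, which we take to be eigenvectors of $\mathrm{Hess}\,v(\omega_0)$. After blowing up at $0$, the coordinates $(s,y)$ converge smoothly to Cartesian coordinates with axis $\omega_0$, also denoted by $(s,y)$. They are valid in the cone $\theta:=|y|/s\leq\eta$ if $\eta$ is small.

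The length of a graph $y(s)$ at energy $\lambda$ is the integral of
\[
\Lambda_\lambda(s,y,y')=\sqrt{V-\lambda}\,\sqrt{g^2+|y'|^2}.
\]
Since $\gamma$ is a geodesic, $g\sqrt V=k+\frac12\langle Qy,y\rangle+\OO(s^{m-1}\theta^3)$ for a symmetric matrix $Q(s)$. The second variation and the Jacobi equation are
\begin{equation}\label{eq.jacobi}
I(y)=\int\big(k|y'|^2+\langle Qy,y\rangle\big)\dd s,\qquad (ky')'=Qy.
\end{equation}
We have $k=k_0+\OO(s^{m-1+\delta})$ and $Q=Q_0+\OO(s^{m-3+\delta})$, and these estimates can be differentiated, where
\[
k_0=\sqrt{v(\omega_0)}\,s^{m-1},\qquad Q_0=\tfrac12k_0s^{-2}\diag(\alpha+\mu_j).
\]
Let $A=\frac m2\diag(\nu_j)$, so that $A^2=\diag(\frac{m^2}4+\frac{\mu_j}2)$. We will see in Lemma \ref{lem.riccati} that
\begin{equation}\label{eq.M}
kM'+M^2=kQ,\qquad M=\frac ks\Big(1-\frac m2+X\Big),\qquad X=A+\OO(s^\delta).
\end{equation}
This is where the $\nu_j$ enter. Consequently
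\begin{equation}\label{eq.transport}
2ka'+(k'+\tr M)a=0,\qquad sa'/a=-\beta+\OO(s^\delta),
\end{equation}
which justifies the normalization of $a$. We let
\[
\varphi(s,y)=\int_0^sk+\tfrac12\langle M(s)y,y\rangle,\qquad b(s)=s^{m-2}e^{Ns},
\]
where $N$ is so large that, on $(0,s_3]$,
\begin{equation}\label{eq.b}
kb'+2bM=\frac{kb}{s}(Ns+2X)\geq cs^{\alpha-2}.
\end{equation}
The first key estimate compares $\Phi$ with $\varphi$, uniformly down to the well. It does not require $\Phi$ to be smooth near $\gamma$.

\begin{proposition}\label{prop.distance}
For every $\eps>0$, there exists $\eta>0$ such that $\Phi\geq\varphi-\eps b|y|^2$ for $0<s\leq s_2$ and $\theta\leq\eta$.
\end{proposition}

\subsection{Quasimodes and approximation}

The energy $\lambda\asymp\ell^\alpha$ moves the geodesic, and for small $\alpha$ the displacement is larger than the width of the beam. We therefore center the beam on an exact trajectory. Let
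\[
q=\min\big(\alpha-\delta,\tfrac m2\big)>0,\qquad \zeta(s)=(\ell/s)^q.
\]
For a large constant $R$, we consider any family $y_h$ of extremals of $\Lambda_\lambda$ on $[R\ell,s_2]$ such that
\begin{equation}\label{eq.yh}
|y_h^{(j)}|\leq C_j\,\ell^\delta\zeta\,s^{1-j}\qquad(j\geq0).
\end{equation}
Such families are provided by Lemma \ref{lem.traj}. With $\sigma_E(r)=\int_0^r\sqrt{(v(\omega_0)s^\alpha-E)_+}\,\dd s$ and $Y=y-y_h(s)$, we define
\[
\varphi_h=h\sigma_E(R)+\int_{R\ell}^s\Lambda_\lambda(\cdot,y_h,y_h')+\partial_{y'}\Lambda_\lambda(s,y_h,y_h')\cdot Y+\tfrac12\langle MY,Y\rangle
\]
and
\[
w=a\,e^{-\varphi_h/h},\qquad u=\ell^{\frac d2-\beta}f,\qquad \vartheta=\frac{|Y|}{s},\qquad Z=\frac{b|Y|^2}{h}.
\]

\begin{proposition}\label{prop.approx}
The limits
\[
c_0=\lim_{r\to\infty}r^\beta e^{\sigma_E(r)}U(r\omega_0)\in(0,\infty),\qquad D=\lim_{r\to\infty}\big(\sigma_E(r)-\Psi_E(r\omega_0)\big)\in[0,\infty)
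\]
exist. For every small $\eps>0$, there exists $\eta>0$ such that, uniformly for $s_0\leq s\leq s_1$ and $\vartheta\leq\eta$,
\begin{enumerate}[\rm(i)]
\item $|u-c_0w|\leq o(1)\,we^{\eps Z}$;
\item $\Phi_\lambda\geq\varphi_h-hD-\eps hZ-o(h)$, and $\Phi_\lambda=\varphi_h-hD+o(h)$ when $Y=0$.
\end{enumerate}
\end{proposition}

The idea behind (i) is the following. In the variables $t=\log s$ and $z=h^{-1/2}s^{m/2-1}Y$, the quotient $u/w$ approximately solves the Ornstein--Uhlenbeck equation
\begin{equation}\label{eq.OU}
\partial_tF=\frac{1}{2\sqrt{v(\omega_0)}}\Delta_zF-Az\cdot\nabla_zF,
\end{equation}
with errors of size $\zeta$, which is integrable in $t$. As $A>0$, the function $e^{\eps Z}$ is a Lyapunov function for \eqref{eq.OU}. This yields a barrier showing that, if $u/w$ is close to a constant at one scale $T\ell$ with $T$ large, then it stays so at all larger scales. At the scale $T\ell$, we may replace $f$ by the rescaled $U$. The quotient is close to a constant there because bounded solutions of \eqref{eq.OU} defined for all times are constant.

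\section{Analysis of a single homogeneous well}\label{sec.3}

\subsection{Homogeneous approximation inside the well}

On bounded sets, $V\asymp|x|^\alpha$ and $\Phi\asymp|x|^m$. Hence a minimal geodesic from $0$, parametrized by its Agmon length $\tau$, satisfies
\begin{equation}\label{eq.tau}
|x(\tau)|\asymp\tau^{1/m},\qquad|\dot x(\tau)|\asymp\tau^{1/m-1}.
\end{equation}

\begin{lemma}\label{lem.inner}
As $h\to0$, the first two eigenvalues of $\ell^{-\alpha}\LL$ tend to those of $-\Delta+V_0$. Locally uniformly, $\ell^{d/2}f(\ell\,\cdot)\to U$ and $h^{-1}\Phi_\lambda(\ell\,\cdot)\to\Psi_E$. For each $\eps'\in(0,1)$, we have $\|e^{(1-\eps')\Phi/h}f\|\leq C$ and, on bounded sets,
\begin{equation}\label{eq.agmon}
f\leq C\ell^{-d/2}e^{-(1-\eps')\Phi/h},\qquad(1-\eps')\Phi-Ch\leq\Phi_\lambda\leq\Phi.
\end{equation}
\end{lemma}

\begin{proof}
After a dilation, $\ell^{-\alpha}\LL$ becomes $-\Delta+\ell^{-\alpha}V(\ell x)$. This potential tends to $V_0$ locally uniformly and is at least $c\min(|x|^\alpha,\ell^{-\alpha})$. The min-max principle, Rellich's theorem and elliptic regularity give the convergence of the eigenvalues and of the groundstate.

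The rescaled metrics also converge locally uniformly. Small sublevel sets of $V$ are star-shaped, since $x\cdot\nabla V>0$ near $0$. Thus we may replace a path, up to its last exit from $\{V\leq\lambda+p\ell^\alpha\}$, by a segment, at a cost $\OO(h\sqrt p)$. An almost minimal path then has rescaled Euclidean length $\OO(p^{-1/2})$. Letting $h\to0$ and then $p\to0$ gives the convergence of the distances.

Outside a ball of radius $C\ell$, we have $V-\lambda\geq(1-\eps')^2V+\ell^\alpha$. This gives the bounds on $\Phi_\lambda$ and, by Agmon's identity \cite{Agmon}, the weighted $L^2$ bound. There, $f$ is subharmonic. We apply the mean value inequality on the ball of radius $h|x|^{1-m}$ around $x$, on which $\Phi/h$ varies by $\OO(1)$. We lose a power of $|x|/\ell$, which is absorbed by using the $L^2$ bound with $\eps'/2$.
\end{proof}

\subsection{Stable directions and Jacobi fields}

We often use the variables $t=\log s$ and $z=s^{m/2-1}y$, and a dot for $\partial_t$. A computation gives
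\begin{equation}\label{eq.z}
s^{m/2+1}k^{-1}\big(-(ky')'+Qy\big)=-\ddot z+\OO(s^\delta)\dot z+(A^2+\OO(s^\delta))z,
\end{equation}
where the coefficient of $\dot z$ is scalar. The remainders vanish for the model $(k_0,Q_0)$.

\begin{lemma}\label{lem.stable}
Let $\omega_0$ be stable. Then $\nabla v(\omega_0)=0$ and $\frac{m^2}4+\frac{\mu_j}2>0$ for all $j$. Moreover, let $r(\tau)\omega(\tau)$ be a minimal geodesic of $V_0\,\dd x^2$ starting at $0$, parametrized by its length. If it ends on $\R_+\omega_0$, or if it is infinite and $\int^\infty|\omega-\omega_0|^2\dd\tau<\infty$, then it is contained in $\R_+\omega_0$.
\end{lemma}

\begin{proof}
The ray is a geodesic of the modified metric in Definition \ref{def}, so $\nabla v(\omega_0)=0$. The modification replaces $\mu_j$ by $\mu_j-2\eps$. By \eqref{eq.z}, the second variation is a positive multiple of $\int(|\dot z|^2+\langle(A^2-\eps)z,z\rangle)\dd t$. It is non-negative for all compactly supported $z$, whence $A^2\geq\eps$.

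Let $\Psi^\eps$ be the distance to $0$ for the modified metric. It equals $\Psi$ on the ray. For small $y\perp\omega_0$, join $\omega_0+y$ to $\omega_0/2$ and to $2\omega_0$ by segments. In both metrics, their lengths differ by $\OO(|y|^2)$ from their values at $y=0$. The triangle inequality gives $\Psi(\omega_0+y)\leq\Psi(\omega_0)+C|y|^2$ and $\Psi^\eps(\omega_0+y)\geq\Psi(\omega_0)-C|y|^2$. By homogeneity, $\Psi-\Psi^\eps\leq C|\omega-\omega_0|^2\Psi$ everywhere. Measuring our geodesic in the modified metric, we obtain
\[
\frac\eps2\int_0^\tau|\omega-\omega_0|^2\leq(\Psi-\Psi^\eps)(r(\tau)\omega(\tau))\leq C\tau|\omega(\tau)-\omega_0|^2.
\]
The right-hand side vanishes at the endpoint in the first case, and has lower limit $0$ at infinity in the second.
\end{proof}

\begin{lemma}\label{lem.riccati}
There is a symmetric solution $M$ of \eqref{eq.M} on $(0,L)$, and $M^{(j)}=\OO(s^{m-2-j})$ near $0$. The Jacobi fields issued from the well are the solutions of $ky'=My$. For such a field, $z$ and $\dot z$ decay exponentially as $t\to-\infty$, and the contribution of $(0,s)$ to $I(y)$ is $\langle My,y\rangle(s)$.
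\end{lemma}

\begin{proof}
In terms of $P=X-A$, the Riccati equation reads
\[
\dot P+AP+PA=-P^2+\OO(e^{\delta t})P+\OO(e^{\delta t}).
\]
Since $A>0$, Duhamel's formula from $t=-\infty$ and the contraction principle give a symmetric solution $P=\OO(e^{\delta t})$ for $t\leq t_0$. The equation provides the bounds on the derivatives.

The equation $ky'=My$ means $\dot z=Xz$. Its solutions are thus Jacobi fields with exponentially decaying $z$ and $\dot z$. Conversely, if $y$ is a Jacobi field with $z$ bounded near $-\infty$, then $\dot z$ is bounded by \eqref{eq.z}. Then $\xi=s^{1-m/2}(ky'-My)$ is bounded and solves $\dot\xi=-X\xi$, so $\xi=0$. The formula for $I$ is an integration by parts.

It remains to see that $M=kJ'J^{-1}$ extends to $(0,L)$, that is, that a non-zero field issued from the well cannot vanish at some $s_c<L$. Since $\gamma$ is minimal, $I\geq0$ on compactly supported fields and, by density, on fields with $z\in H^1(\dd t)$ vanishing near $L$. Our field, extended by $0$ after $s_c$, would satisfy $I(y)=0$. It would minimize $I$, hence solve \eqref{eq.jacobi} across $s_c$, hence be zero.
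\end{proof}

\subsection{Proof of Proposition \ref{prop.distance}}

We may assume that $\eps$ is small. Let $\varphi^\eps=\varphi-\eps b|y|^2$. By the Riccati equation,
\begin{equation}\label{eq.eik0}
g^2\big(|\nabla\varphi^\eps|^2-V\big)=\big\langle\big(-2\eps(kb'+2bM)+4\eps^2b^2\big)y,y\big\rangle+\OO(s^\alpha\theta^3).
\end{equation}
By \eqref{eq.b}, there is $\eta_0>0$ such that $|\nabla\varphi^\eps|\leq\sqrt V(1-c\theta^2)$ in the cone $\mathcal C=\{0<s\leq s_3,\ \theta\leq\eta_0\}$.

Suppose that $\Phi(x_n)<\varphi^\eps(x_n)$ at points with $s\leq s_2$ and $\theta\to0$. Let $\gamma_n$ be a minimal geodesic from $0$ to $x_n$, parametrized by Agmon length, and let $x_n'$ be its last point on $\partial\mathcal C$. Integrating from $x_n'$ to $x_n$, we find
\begin{equation}\label{eq.excess}
c\int_{x_n'}^{x_n}\theta^2\dd\tau\leq(\Phi-\varphi^\eps)(x_n)-(\Phi-\varphi^\eps)(x_n')<(\varphi^\eps-\Phi)(x_n')\leq C|x_n'|^m.
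\end{equation}
In particular $x_n'\neq0$. Also $|x_n'|\leq C|x_n|$. We extract subsequences by means of \eqref{eq.tau}.

If $x_n'$ stays away from $0$, then $\gamma_n$ tends to a minimal geodesic from $0$ to a point $\gamma(s)$, $s\leq s_2$, which meets $\partial\mathcal C\setminus\{0\}$. Followed by $\gamma|_{[s,L]}$, it is still minimal, hence smooth at $\gamma(s)$. It therefore coincides with $\gamma|_{[0,s]}$, which does not meet this set, a contradiction.

If $x_n'\to0$, the curves $\gamma_n/|x_n'|$ tend to a minimal geodesic of $V_0\,\dd x^2$ which starts at $0$ and contains a point where $\theta=\eta_0$. If $|x_n|/|x_n'|$ is bounded, it ends on $\R_+\omega_0$. Otherwise it is infinite, it stays in $\{\theta\leq\eta_0\}$ after that point, and $\int^\infty\theta^2\dd\tau<\infty$ by \eqref{eq.excess} and Fatou's lemma. Both cases contradict Lemma \ref{lem.stable}. \qed

\subsection{Construction of the quasimode}

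The next lemma is stated so as to serve in Section \ref{sec.4} as well.

\begin{lemma}\label{lem.traj}
Consider either an admissible geodesic on $(0,s_*]$, with $s_*<L$ and $r(s)=s$, or an admissible non-degenerate instanton on $(0,L)$, with $r(s)=\min(s,L-s)$. If $\delta$ is small and $R$ is large, then for small $h$ there is an extremal $y_h$ of $\Lambda_\lambda$ on the subinterval $\{r\geq R\ell\}$ which vanishes at both endpoints and satisfies $|y_h^{(j)}|\leq C_j\ell^{\delta+q}r^{1-q-j}$. If $\gamma$ is straight, $y_h=0$.
\end{lemma}

\begin{proof}
By \eqref{eq.small}, for small $\delta$, the number $\varsigma=\frac m2-q$ satisfies $0\leq\varsigma<\frac m2\nu_j$ for all $j$. Let $\mathcal Jy=k^{-1}(-(ky')'+Qy)$. We claim that, for $y$ vanishing at the endpoints and $R\ell$ small,
\begin{equation}\label{eq.lin}
\|y\|_q:=\sup r^q\big(|y|/r+|y'|\big)\leq C\sup r^{q+1}|\mathcal Jy|,
\end{equation}
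with $C$ independent of $R$ and $h$. Near a well, $\tilde z=e^{-\varsigma t}z=r^{q-1}y$ solves, by \eqref{eq.z},
\[
-\ddot{\tilde z}-(2\varsigma+\OO(r^\delta))\dot{\tilde z}+(A^2-\varsigma^2+\OO(r^\delta))\tilde z=r^{q+1}\mathcal Jy.
\]
Take the scalar product with $\tilde z$ at an interior maximum of $|\tilde z|$. Since $A^2>\varsigma^2$, we see that on $\{r\leq r_0\}$, with $r_0$ small and fixed, $|\tilde z|$ is bounded by its value at $r_0$ plus $C\sup r^{q+1}|\mathcal Jy|$. The equation then controls $\dot{\tilde z}$. So, if \eqref{eq.lin} failed along a sequence with $R\ell\to0$, normalized solutions would converge to a non-zero Jacobi field with $z$ bounded near the wells. In the first case, this field would vanish at $s_*$, contrary to Lemma \ref{lem.riccati}. In the second case, it would contradict non-degeneracy. This proves \eqref{eq.lin}, and hence also the solvability of the Dirichlet problem for $\mathcal J$.

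The Euler--Lagrange equation can be written $\mathcal Jy=G(s,y,y',\lambda)$. Here $rG$ is a smooth function of $(y/r,y',\lambda/r^\alpha)$ near $0$, uniformly in $s$, and it vanishes to second order in $(y/r,y')$ when $\lambda=0$. Since $\partial_yV(s,0)=2k^2\kappa$, we have
\begin{equation}\label{eq.force}
\partial_y\Lambda_\lambda(s,0,0)=\frac{\lambda\kappa}{\sqrt{k^2-\lambda}},\qquad r|G(s,0,0,\lambda)|\leq C\lambda r^{\delta-\alpha}\leq C\ell^{\delta+q}r^{-q}.
\end{equation}
On a ball $\|y\|_q\leq C'\ell^{\delta+q}$, the map $y\mapsto\mathcal J^{-1}G$ has Lipschitz constant $\OO(R^{-\alpha}+\ell^\delta)$. It has a fixed point there if $C'$ and $R$ are large, and this is $0$ if $\kappa=0$. Higher derivatives are estimated by differentiating the equation.
\end{proof}

From now on, $y_h$ is any family satisfying \eqref{eq.yh}. We work in
\[
\Omega_T=\{T\ell\leq s\leq s_2,\ \vartheta\leq\eta\},
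\]
and we choose $\eps$ small, then $\eta$ small, then $T\geq T_0$ large, then $h$ small. In $\Omega_T$ we have $V>\lambda$, $\theta\leq2\eta$ and
\begin{equation}\label{eq.sizes}
\lambda s^{-\alpha}+(hs^{-m})^{\frac12}\leq C\zeta\leq CT^{-q},\qquad s^\alpha\vartheta^2\asymp hs^{m-2}Z,\qquad\vartheta\leq C\zeta\sqrt Z.
\end{equation}
From \eqref{eq.yh} and $q<m$, we get
\begin{equation}\label{eq.close}
\nabla^j(\varphi_h-\varphi)=\OO(\zeta s^{m-j})\qquad(j\geq0).
\end{equation}
The curve $Y=0$ is a reparametrized trajectory of $\dot x=2\xi$, $\dot\xi=\nabla V$ with $|\xi|^2=V-\lambda$, and by construction $\nabla\varphi_h=\xi$ along it. Thus $|\nabla\varphi_h|^2-V+\lambda$ vanishes on this curve, and so does its gradient $2(\nabla^2\varphi_h)\xi-\nabla V=\dot\xi-\nabla V$. The same holds for $\varphi_h^\eps=\varphi_h-\eps hZ$. By \eqref{eq.close}, the second derivatives in $y$ of these expressions differ by $\OO(\zeta s^{\alpha-2})$ from those given by \eqref{eq.eik0}. Therefore
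\begin{equation}\label{eq.eik}
|\nabla\varphi_h|^2-V+\lambda=\OO\big(s^\alpha(\zeta+\vartheta)\vartheta^2\big),\qquad|\nabla\varphi^\eps_h|^2-V+\lambda\leq-cs^\alpha\vartheta^2.
\end{equation}
In the same way, \eqref{eq.transport} gives $2\nabla\varphi_h\cdot\nabla a+a\Delta\varphi_h=\OO((\zeta+\vartheta)s^{m-2}a)$. We now use
\begin{equation}\label{eq.conj}
e^{\phi/h}(\LL-\lambda)(Fe^{-\phi/h})=(V-\lambda-|\nabla\phi|^2)F+h(2\nabla\phi\cdot\nabla F+F\Delta\phi)-h^2\Delta F
\end{equation}
and \eqref{eq.sizes} to obtain
\begin{equation}\label{eq.quasi}
|(\LL-\lambda)w|\leq Chs^{m-2}\zeta(1+Z)^{\frac32}w.
\end{equation}

Finally, let $M_0=k_0s^{-1}(1-\frac m2+A)$ and
\[
\varphi_0=\sigma_E(s)+\tfrac12\langle M_0y,y\rangle,\qquad w_0=s^{-\beta}e^{-\varphi_0},\qquad Z_0=s^{m-2}|y|^2.
\]
By Lemma \ref{lem.inner} and the factor $\ell^\delta$ in \eqref{eq.yh}, we have, locally uniformly in $\{s\geq T_0,\ |y|\leq2\eta s\}$,
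\begin{equation}\label{eq.limit}
\Big(\frac{\varphi_h}h,\ Z,\ \frac uw\Big)(\ell s,\ell y)\underset{h\to0}{\longrightarrow}\Big(\varphi_0,\ Z_0,\ \frac U{w_0}\Big)(s,y).
\end{equation}

\subsection{A comparison principle across the scales}

We use the barrier
\[
B_T=\big(T^q\zeta e^{\eps Z}+K(2-T^q\zeta)\big)w.
\]
Since $T^q\zeta\leq1$ in $\Omega_T$, it satisfies $T^q\zeta we^{\eps Z}\leq B_T\leq(1+2K)we^{\eps Z}$.

\begin{lemma}\label{lem.comp}
There exist $K,C_0,T_0$ such that the following holds for all fixed $T\geq T_0$ and $c_*,p\geq0$, uniformly in $\Omega_T\cap\{s\leq s_1\}$ as $h\to0$.
\begin{enumerate}[\rm(i)]
\item If $|u-c_*w|\leq pwe^{\eps Z}$ on $\{s=T\ell\}$, then
\[
|u-c_*w|\leq\big(p+(1+c_*)C_0T^{-q}\big)B_T+o(1)w.
\]
\item If $w\leq pu$ on $\{s=T\ell\}$, then $w\leq pu+C_0T^{-q}B_T+o(1)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The interior.} We apply \eqref{eq.conj} with $F=\zeta a$, first for $\phi=\varphi_h^\eps$ and then for $\phi=\varphi_h$. By \eqref{eq.eik}, \eqref{eq.quasi} and $\nabla\varphi_h\cdot\nabla\zeta\leq-cs^{m-2}\zeta$, there are $c_1,c_2>0$ such that
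\begin{align*}
(\LL-\lambda)(\zeta we^{\eps Z})&\geq hs^{m-2}\zeta w\,(c_1Z-C)e^{\eps Z},\\
-(\LL-\lambda)(\zeta w)&\geq hs^{m-2}\zeta w\,\big(c_2-C\zeta(1+Z)^{\frac32}\big).
\end{align*}
Together with \eqref{eq.quasi}, this gives
\[
(\LL-\lambda)B_T\geq hs^{m-2}T^q\zeta w\Big((c_1Z-C)e^{\eps Z}+Kc_2-CKT^{-q}(1+Z)^{\frac32}\Big).
\]
Choose $K$ such that $(c_1Z-C)e^{\eps Z}+Kc_2\geq2e^{\eps Z}$ for all $Z\geq0$. For $T_0$ large, the bracket is at least $e^{\eps Z}$. Hence, for some $C_0$,
\begin{equation}\label{eq.super}
|(\LL-\lambda)w|\leq C_0T^{-q}(\LL-\lambda)B_T\quad\text{in }\Omega_T.
\end{equation}

\emph{The lateral boundary.} On $\{\vartheta=\eta\}$ we have $hZ\geq c\eta^2s^m$. Proposition \ref{prop.distance} with $\eps/4$ and \eqref{eq.close} give
\begin{equation}\label{eq.lateral}
\varphi_h-(1-\eps')\Phi\leq\tfrac\eps4hZ+C(\zeta+\eps')s^m\leq\tfrac\eps2hZ,
\end{equation}
if $\eps'$ is small and $T_0$ is large. By \eqref{eq.agmon}, $u\leq C(s/\ell)^\beta e^{\eps Z/2}w$ there. Since $Z\geq c(s/\ell)^m$, we deduce, after increasing $C_0$, that
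\begin{equation}\label{eq.lateral2}
u+w\leq C_0\zeta we^{\eps Z}\leq C_0T^{-q}B_T\quad\text{on }\{\vartheta=\eta\}.
\end{equation}

\emph{The far end.} Let $\rho_h$ be the maximum of $u+w$ on $\{s=s_2\}$. The constant $\rho_h$ is a supersolution of $\LL-\lambda$ in $\Omega_T$. Both $\Phi$ and $\varphi_h$ are equal to $\int_0^sk+\OO(\eta)+o(1)$. Thus, for small $\eta$, \eqref{eq.agmon} gives $\rho_h\leq e^{-c/h}w$ where $s\leq s_1$.

By \eqref{eq.super} and \eqref{eq.lateral2}, the functions
\[
\big(p+(1+c_*)C_0T^{-q}\big)B_T+(1+c_*)\rho_h\pm(u-c_*w)
\]
in case (i), and $pu+C_0T^{-q}B_T+\rho_h-w$ in case (ii), are supersolutions which are non-negative on $\partial\Omega_T$. The maximum principle applies, since $V>\lambda$.
\end{proof}

\subsection{The model groundstate at infinity}

\begin{lemma}\label{lem.liouville}
There exist $c_0>0$ and $T_n\to+\infty$ such that
\[
p_n:=\sup_{s=T_n,\ |y|\leq\eta s}e^{-\eps Z_0}\Big|\frac U{w_0}-c_0\Big|\longrightarrow0.
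\]
\end{lemma}

\begin{proof}
\emph{Bounds.} By \eqref{eq.limit} and $U>0$, for fixed $T$ the quotient $u/w$ is bounded above and below on $\{s=T\ell\}$. We apply Lemma \ref{lem.comp}(i) with $c_*=0$ and $T=T_0$, and Lemma \ref{lem.comp}(ii) with $T$ such that $(1+2K)C_0T^{-q}\leq\frac12$. Letting $h\to0$ at the scale $\ell$, we find, for large $s$ and $|y|\leq\eta s$,
\begin{equation}\label{eq.Ubounds}
\frac U{w_0}\leq C\big(1+s^{-q}e^{\eps Z_0}\big),\qquad\frac{U}{w_0}(s,0)\geq c>0.
\end{equation}

\emph{Compactness.} The dilations $(s,y)\mapsto(Ts,T^{1-m/2}y)$ preserve $Z_0$ and $\langle M_0y,y\rangle$. By \eqref{eq.Ubounds}, the functions
\[
G_T(s,y)=T^\beta e^{\sigma_E(Ts)}U(Ts,T^{1-m/2}y)
\]
are locally bounded on $(0,\infty)\times\R^{d-1}$ as $T\to\infty$. With $k_T=(k_0^2-ET^{-\alpha})^{1/2}$, they solve
\begin{equation}\label{eq.GT}
\big(-T^{-m}\partial_s^2+2k_T\partial_s-\Delta_y\big)G_T=-\Big(k_T'+T^m\big(V_0(s,T^{-\frac m2}y)-V_0(s,0)\big)\Big)G_T.
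\end{equation}
The bracket on the right tends to $k_0'+k_0\langle Q_0y,y\rangle$ locally uniformly. In particular, the right-hand side is locally bounded.

To bound $\nabla_yG_T$, we use the reflection argument of \cite[Section 3.4]{GT}. Fix a point $(s^0,y^0)$ and a small $r$, and write $y-y^0=(\hat y,\check y)\in\R\times\R^{d-2}$. The operator on the left of \eqref{eq.GT} commutes with $\hat y\mapsto-\hat y$. On the half-box $\{|s-s^0|<r,\ |\check y|<r,\ 0<\hat y<r\}$, the maximum principle bounds the modulus of the odd part of $G_T$ by
\[
C\big(|s-s^0|^2+|\check y|^2\big)+C'\hat y(2r-\hat y),
\]
with $C$ and then $C'$ large and independent of $T$. So $\nabla_yG_T$ is locally bounded.

Next, for a test function $\chi$, the locally bounded function $H(s)=\int G_T\chi\,\dd y$ satisfies $T^{-m}H''=2k_TH'+\OO(1)$. By the mean value theorem, $H'=\OO(1)$ at some point to the right of any given compact interval. Integrating this first order equation for $H'$ towards the left, where it is dissipative, gives $H'=\OO(1)$ on the interval. Taking for $\chi$ an approximate identity, we conclude that $(G_T)$ is locally equicontinuous.

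\emph{The limit.} Along a sequence $T_n\to\infty$, $G_{T_n}$ converges locally uniformly to a function that we write $Fs^{-\beta}e^{-\langle M_0y,y\rangle/2}$. It solves the parabolic limit of \eqref{eq.GT} in the sense of distributions, so it is smooth. The pair $(M_0,s^{-\beta})$ solves the Riccati and transport equations for $(k_0,Q_0)$. Hence
\[
2k_0\partial_sF+2M_0y\cdot\nabla_yF=\Delta_yF,
\]
which is \eqref{eq.OU} on $\R\times\R^{d-1}$ in the variables $t=\log s$, $z=s^{m/2-1}y$. By \eqref{eq.Ubounds}, $F$ is bounded, and $F\geq c$ on $\{y=0\}$. As $A>0$, Mehler's formula gives $\|\nabla_zF(t)\|_\infty\leq Ce^{-c(t-t')}\|F(t')\|_\infty$ for $t'\leq t-1$. Letting $t'\to-\infty$, we see that $F$ is a constant $c_0>0$.

Thus $U/w_0\to c_0$ on $\{s=T_n\}$, uniformly where $Z_0$ is bounded. Where $Z_0$ is large, \eqref{eq.Ubounds} gives $e^{-\eps Z_0}|U/w_0-c_0|\leq C(e^{-\eps Z_0}+T_n^{-q})$.
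\end{proof}

\subsection{Proofs of Proposition \ref{prop.approx} and Theorem \ref{thm.one}}

By \eqref{eq.limit} and Lemma \ref{lem.comp}(i) with $T=T_n$ and $c_*=c_0$,
\[
\limsup_{h\to0}\ \sup_{\Omega_{T_n}\cap\{s\leq s_1\}}e^{-\eps Z}\Big|\frac uw-c_0\Big|\leq(1+2K)\big(p_n+(1+c_0)C_0T_n^{-q}\big).
\]
The right-hand side tends to $0$ as $n\to\infty$, which proves (i). By \eqref{eq.limit} again, it also bounds $|(U/w_0)(r,0)-c_0|$ for all $r\geq T_n$. So $c_0$ is the limit in the statement.

For (ii), let $\mathcal D=\Phi_\lambda-\varphi_h^\eps$. By the triangle inequality, $D(r)=\sigma_E(r)-\Psi_E(r\omega_0)$ is non-negative and non-decreasing; let $D\leq+\infty$ be its limit. For the same reason, $\mathcal D$ is non-increasing along the curve $Y=0$. Thus, for each fixed $T\geq T_0$ and $s\geq s_0$,
\begin{equation}\label{eq.upper}
\mathcal D(s,y_h(s))\leq\mathcal D(T\ell,y_h(T\ell))=-hD(T)+o(h).
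\end{equation}

Now let $x\in\Omega_{T_0}$ with $s_0\leq s\leq s_1$, and consider a path realizing $\Phi_\lambda(x)$. It does not meet the end $\{s=s_2\}$, where $\Phi_\lambda$ is larger. At its last point $x'$ on $\partial\Omega_{T_0}$, we have
\[
\mathcal D(x')\geq c|x'|^m-Ch.
\]
This is clear on $\{s=T_0\ell\}$, and it follows from \eqref{eq.agmon} and \eqref{eq.lateral} on $\{\vartheta=\eta\}$. From $x'$ on, \eqref{eq.eik} shows that $\dd\mathcal D\geq chZ|\dd s|/s$ along the path. Hence $\mathcal D(x)\geq-Ch$, and $D<\infty$ by \eqref{eq.upper}.

It remains to prove that $\mathcal D(x)\geq-hD-o(h)$. We may assume that $\mathcal D(x)\leq0$. Then $|x'|\leq C\ell$ and $\int_{x'}^xZ|\dd s|/s\leq C$. For large $T$, this part of the path therefore contains a point $x''$ with $T\ell\leq s\leq T^2\ell$ and $Z\leq C/\log T$. In the model, joining $(s,y)$ to $(2s,0)$ by a segment gives
\[
\Psi_E(s,y)\geq\Psi_E(2s,0)-\big(\sigma_E(2s)-\sigma_E(s)\big)-CZ_0\geq\sigma_E(s)-D-CZ_0.
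\]
By Lemma \ref{lem.inner} and \eqref{eq.limit}, $\mathcal D(x)\geq\mathcal D(x'')\geq-h(D+C/\log T+o(1))$. As $T$ is arbitrary, this and \eqref{eq.upper} prove (ii).

To prove Theorem \ref{thm.one} at the point $\gamma(s_*)$, take $s_1=s_*$ and the extremal of Lemma \ref{lem.traj}. Its Cauchy data at $s_*$ are $\OO(\ell^{\delta+q})$, and so is $\lambda$. It therefore extends up to $s_2$ and satisfies \eqref{eq.yh}. Since $y_h(s_*)=0$, Proposition \ref{prop.approx} gives the theorem, with $C(\omega_0)=c_0e^{-D}$. \qed

\section{Applications to tunneling}\label{sec.4}

\subsection{Proof of Theorem \ref{thm.two}}

In this section, $\LL=-h^2\Delta+W$. The first step is the classical reduction of \cite{HS}, and it holds for every symmetric double well.

\emph{Reduction to a flux.} Let $\mathcal B_+$ be a small closed ball centered at $x_+$, and $\mathcal B_-=\iota\mathcal B_+$. Let $V_-\geq W$ be equal to $W$ outside $\mathcal B_+$, and smooth and positive away from $x_-$. Set $V_+=V_-\circ\iota$. These one-well potentials have the same first eigenvalue $\lambda$, and groundstates $f_-$ and $f_+=f_-\circ\iota$. We mark with $\pm$ the objects of Sections \ref{sec.2} and \ref{sec.3} attached to them. The balls are taken so small that the $W$-distance from $x_\mp$ to $\mathcal B_\pm$ exceeds $\frac45S_0$.

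By Lemma \ref{lem.inner}, the quantities $\|f_\pm\|_{L^2(\mathcal B_\mp)}$, $\|(\LL-\lambda)f_\pm\|$ and $\langle f_-,f_+\rangle$ are $\OO(e^{-S'/h})$ for some $S'>\frac34S_0$. By the same lemma and the IMS localization formula, $\LL$ has exactly two eigenvalues below $\lambda+c\ell^\alpha$. The quasimodes $f_-\pm f_+$ show that there is one in each parity sector. In each sector, the spectral theorem shows that the eigenvalue differs from the Rayleigh quotient of the quasimode by $\OO(\ell^{-\alpha}e^{-2S'/h})$. Therefore
\begin{equation}\label{eq.reduction}
\lambda_{1,2}=\lambda\mp\mathcal I+\OO(e^{-3S_0/(2h)}),\qquad\mathcal I=\int(V_--W)f_-f_+\,\dd x.
\end{equation}
Let $\chi\in\mathscr C_0^\infty$ be equal to $1$ near $\mathcal B_+$ and to $0$ near $\mathcal B_-$. Since $(V_--V_+)f_-f_+=h^2\,\mathrm{div}(f_+\nabla f_--f_-\nabla f_+)$, we have
\begin{equation}\label{eq.flux}
\mathcal I=h^2\int\nabla\chi\cdot(f_-\nabla f_+-f_+\nabla f_-)\,\dd x.
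\end{equation}

We may exchange $\lambda$ and $\lambda_1$ in $S$ and $S_\gamma$. Indeed, $p=|\lambda-\lambda_1|$ is exponentially small. The two metrics differ by a factor $1+\OO(\sqrt p)$ where $W\geq\lambda+\sqrt p$. The rest consists of two star-shaped sets, of diameter $\OO(p^{1/4})$ in both metrics. So the distances differ by $\OO(p^{1/4})=o(h)$.

\emph{Computation of the flux.} Away from the instantons, $\Phi^-+\Phi^+>S_0$. By \eqref{eq.agmon} and interior gradient estimates, the complement of any fixed neighborhood of the instantons contributes $\OO(e^{-(S_0+c)/h})$ to \eqref{eq.flux}. This is negligible, because $S_\gamma(\lambda)\leq S_0$.

Fix an instanton $\gamma$. It meets the small balls $\mathcal B_\pm$ only along its end arcs, and it is minimal for $V_\pm$ between $x_\pm$ and $\mathcal B_\mp$. By Lemma \ref{lem.riccati}, $\langle(M_-+M_+)y,y\rangle$ is the second variation along a broken Jacobi field, so it is non-negative. By non-degeneracy, $M_-+M_+>0$.

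We build both quasimodes $w_\pm$ on the same extremal $y_h$, given by the second case of Lemma \ref{lem.traj}. The terms linear in $Y$ then cancel:
\begin{equation}\label{eq.sum}
\varphi_h^-+\varphi_h^+=\mathcal S_h+\tfrac12\langle(M_-+M_+)Y,Y\rangle,
\end{equation}
where
\[
\mathcal S_h=h\sigma_E^-(R)+h\sigma^+_E(R)+\int_{R\ell}^{L-R\ell}\Lambda_\lambda(s,y_h,y_h')\,\dd s.
\]
We work along a compact arc of $\gamma\setminus(\mathcal B_-\cup\mathcal B_+)$ whose interior contains the midpoint and $\gamma\cap\operatorname{supp}\nabla\chi$. We choose $\eps$ such that $\eps(b_-+b_+)\leq\frac14(M_-+M_+)$ on this arc. Near the midpoint, $\Phi^\pm_\lambda$ are also the distances to $x_\pm$ for $(W-\lambda)_+\dd x^2$, since paths meeting $\mathcal B_\mp$ are too long. So $S_\gamma(\lambda)$ is the minimum of $\Phi_\lambda^-+\Phi_\lambda^+$ over a small ball. Proposition \ref{prop.approx}(ii) and \eqref{eq.sum} give
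\begin{equation}\label{eq.action}
S_\gamma(\lambda)=\mathcal S_h-h(D_-+D_+)+o(h).
\end{equation}

By Proposition \ref{prop.approx}(i) and \eqref{eq.quasi}, both $u_\pm-c_0^\pm w_\pm$ and its image by $h^2\Delta$ are $o(1)w_\pm e^{\eps Z_\pm}$. Interior estimates on balls of radius $h$ give the same bound for its image by $h\nabla$. We insert this in \eqref{eq.flux} and set $Y=\sqrt h\,Y'$. Our choice of $\eps$ allows dominated convergence. Since $\partial_s(\varphi_h^--\varphi_h^+)\to2k$ and $\partial_y\varphi_h^\pm\to0$ for fixed $Y'$, the contribution of $\gamma$ to $\mathcal I$ is
\[
h\,\ell^{\beta_-+\beta_+-d}(2\pi h)^{\frac{d-1}2}c_0^-c_0^+\,e^{-\mathcal S_h/h}\left(\int\partial_s\chi(s,0)\,\frac{2k\,a_-a_+}{\sqrt{\det(M_-+M_+)}}\,\dd s+o(1)\right).
\]
With $s$ running from $x_-$ to $x_+$, the Riccati equations give $k(M_-+M_+)'=M_+^2-M_-^2$. Hence
\[
k\big(\log\det(M_-+M_+)\big)'=\tr(M_+-M_-)=2k\big(\log(ka_-a_+)\big)',
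\]
where the last equality comes from \eqref{eq.transport}. So the quotient in the integral is constant, while $\int\partial_s\chi\,\dd s=1$. Finally, by the definition of $\beta$,
\[
h^{\frac{d+1}2}\ell^{\beta_-+\beta_+-d}=h^{\frac{2\alpha}{\alpha+2}+\frac{\nu(\omega_-)+\nu(\omega_+)}4}.
\]
The formula follows from \eqref{eq.reduction}, \eqref{eq.action} and $C(\omega_\pm)=c_0^\pm e^{-D_\pm}$.

\emph{Simplification of the action.} If $\alpha>\frac23$, then $q=\frac m2$ for small $\delta$. Lemma \ref{lem.traj} and \eqref{eq.force} give
\[
\Lambda_\lambda(s,y_h,y_h')-\Lambda_\lambda(s,0,0)=\OO(\ell^{2\delta}h/r).
\]
Thus $\mathcal S_h=\int_\gamma\sqrt{(W-\lambda_1)_+}\,\dd s+o(h)$. This also holds if $\gamma$ is straight, as $y_h=0$. If $\alpha>2$, the function $r^{-\alpha/2}$ is integrable at infinity. Rescaling by $\ell$ near each well, dominated convergence then shows that $h^{-1}\int_\gamma\big(\sqrt W-\sqrt{(W-\lambda_1)_+}\big)\dd s$ has a finite limit. \qed

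\subsection{Proof of Proposition \ref{prop.rough}}

For the upper bound, we use the weight of \cite[Section 2.1]{GMR}. With $\phi=\sqrt{1-h}\,\min(\Phi^\pm_\lambda,S_0)$, which vanishes on $\{V_\pm\leq\lambda\}$, Agmon's identity gives
\[
\|h\nabla(e^{\phi/h}f_\pm)\|^2+h\int(V_\pm-\lambda)_+e^{2\phi/h}f_\pm^2\,\dd x\leq\lambda.
\]
Since $\Phi_\lambda^-+\Phi_\lambda^+\geq S(\lambda)$ and $S_0\geq S(\lambda)$, the bound follows from \eqref{eq.reduction} and \eqref{eq.flux}.

The lower bound relies on a gradient estimate of the type of Li and Yau \cite{LY}. Suppose that $\hbar\leq1$ and that $e^{-\phi/\hbar}$ is annihilated by $-\hbar^2\Delta+P$ in a fixed ball, with $P$ bounded in $\mathscr C^2$. Then $G=|\nabla\phi|^2-P$ equals $\hbar\Delta\phi$, and Bochner's formula gives
\[
\Delta G\geq\frac{2G^2}{d\hbar^2}+\frac2\hbar\nabla\phi\cdot\nabla G-C.
\]
If $\chi$ is a cutoff function, a positive maximum $H$ of $\chi^2G$ therefore satisfies $H^2\leq C\hbar H\sqrt{H+1}+C\hbar^2$. Hence $G\leq C\hbar$ at the center of the ball.

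Let $\psi_1>0$ and $\psi_2$ be the first normalized eigenfunctions of $\LL$, and let $r$ be the Euclidean distance to $\{x_\pm\}$. We apply this estimate on balls of radius $r/2$, rescaled so that $\hbar=hr^{-m}$. For $R$ large and $R\ell/2\leq r\leq C$, we get
\begin{equation}\label{eq.LY}
|\nabla\log\psi_1|\leq h^{-1}\sqrt{W-\lambda_1}+C/r.
\end{equation}
Let $\Gamma$ be a shortest path for $(W-\lambda_1)_+\dd x^2$ between the balls $B(x_\pm,R\ell)$. Its length is at most $S(\lambda_1)$. At a point at distance $\tau$ from the nearer end, we have $h+\tau\leq Cr^m$. Thus
\[
\int_\Gamma\frac{|\dd x|}r\leq C\int_0^{S_0}\frac{\dd\tau}{h+\tau}\leq C|\log h|.
\]
The functions $\psi_{1,2}$ are $L^2$-close to $(f_-\pm f_+)/\sqrt2$. By Lemma \ref{lem.inner} and elliptic regularity, on the two balls $B(x_\pm,2R\ell)$ we have $\psi_1\geq1$, and $F=\psi_2/\psi_1$ tends uniformly to $1$ on one and to $-1$ on the other. Integrating \eqref{eq.LY} from the nearer end, we find $\psi_1^2\geq h^Ce^{-S(\lambda_1)/h}$ on the $h$-neighborhood $\Gamma_h$ of $\Gamma$. The function $F$ varies by at least $1$ along each translate $\Gamma+x$ with $|x|\leq h$. The Cauchy--Schwarz inequality and an integration in $x$ give $\int_{\Gamma_h}|\nabla F|^2\geq h^C$. We conclude with the groundstate representation $\lambda_2-\lambda_1=h^2\int|\nabla F|^2\psi_1^2$. \qed

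\subsection{Proof of Proposition \ref{prop.generic}}

\emph{Existence of the direction.} We use McGehee's variables \cite{McGehee} and a \L ojasiewicz-type argument. Write $\gamma=r\omega$ and define a new time by $\dd t=\dd s/r$. By \eqref{eq.tau}, $r\asymp s$, so powers of $s$ and exponentials of $t$ control each other as $t\to-\infty$. Let $\varrho=\gamma'\cdot\omega$, $p=\dot\omega=\gamma'-\varrho\omega$ and $n=\frac12\nabla\log v(\omega)$, so that $\varrho^2+|p|^2=1$. The geodesic equation gives
\[
\dot r=\varrho r,\qquad\partial_t(\varrho\sqrt v)=m\sqrt v\,|p|^2+\OO(r^\delta),\qquad\dot p=n+\OO(|p|+r^\delta).
\]
For small $\eps$, the bounded function $H=\varrho\sqrt v+\eps\,p\cdot n$ thus satisfies
\[
\dot H\geq c(|p|^2+|n|^2)-Cr^\delta.
\]
So $H$ has a limit $H_\infty$ at $-\infty$. The Lipschitz functions $p$ and $n$ are square integrable, and hence tend to $0$. Since $r\to0$, $\varrho\to1$. Therefore $\omega$ approaches a component of the critical set of $v$, on which $\sqrt v=H_\infty$. The Morse--Bott condition gives $|H-H_\infty|\leq C(|p|^2+|n|^2)$.

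It follows that $G=H-H_\infty+C\int_{-\infty}^tr^\delta$ is non-negative and satisfies $\dot G\geq cG-Ce^{c't}$ for some $c,c'>0$. Integrating backwards, $G$ decays exponentially at $-\infty$. So does $\int_{-\infty}^t|p|^2\leq CG$, and so does the Lipschitz function $p$. This proves that $\gamma'=\omega_0+\OO(s^\delta)$ for some $\delta>0$. As a limit of dilates of $\gamma$, the ray $\R_+\omega_0$ is minimal for $V_0\,\dd x^2$.

\emph{Sufficient conditions.} The direction $\omega_0$ is stable as soon as some locally Lipschitz function $F$ equals $\sqrt{v(\omega_0)}\,r^m/m$ on the ray and satisfies $|\nabla F|^2\leq(1-\eps|\omega-\omega_0|^2)V_0$. If $\omega_0$ is a global minimum of $v$, we take
\[
F=\sqrt{v(\omega_0)}\,\frac{r^m}m\big(1-\eps|\omega-\omega_0|^2\big),\qquad\eps=\tfrac18,
\]
and \eqref{eq.small} holds since $\nu_j\geq1$. In the convex case, $\omega_0$ is normal to $\{V_0=1\}$ at its point on the ray. The positivity of the curvature then gives
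\[
v(\omega_0)(\omega\cdot\omega_0)_+^\alpha\leq(1-\eps|\omega-\omega_0|^2)\,v(\omega)
\]
for some $\eps>0$, and we take $F=\sqrt{v(\omega_0)}\,(x\cdot\omega_0)_+^m/m$. The same inequality gives $\mu_j\geq-\alpha$, so that $\nu_j\geq|2-\alpha|/(2+\alpha)$ and \eqref{eq.small} holds. This proves (i).

\emph{Generic profiles.} Morse functions form a dense open set, and near one of them the finitely many critical points $\omega_i(v)$ depend continuously on $v$. By the first step, it suffices to show that, for each $i$, the following condition is open and dense: either $\R_+\omega_i$ is not minimal for $V_0\,\dd x^2$, or $\omega_i$ is stable.

It is dense because, if the ray is minimal for $v$, then $\omega_i$ is stable for $v/(1-\eps|\omega-\omega_i|^2)$. Non-minimality is clearly open. Suppose that $\omega_i$ is stable for $v$ with constant $\eps$, and that $\tilde v$ is $\mathscr C^3$-close to $v$. After a small rotation and a multiplication by a constant, $\tilde v$ has the same $1$-jet as $v$ at $\omega_i$, so that $\tilde v\geq(1-\frac\eps2|\omega-\omega_i|^2)v$. Then $\omega_i$ is stable for $\tilde v$ with constant $\eps/2$.

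\emph{Non-degeneracy.} Let $\gamma$ be an instanton of $W$. Distinct instantons meet only at the wells, and all their midpoints lie in an $\iota$-invariant compact set $\mathcal K\subset\R^d\setminus\{x_\pm\}$. Take an invariant function $\chi\geq0$ in $\mathscr C_0^\infty(\R^d\setminus\{x_\pm\})$ which vanishes on $\gamma\cup\iota\gamma$, equals the squared distance to these curves near their midpoints, and is positive on the rest of $\mathcal K$. For every $\eps>0$, the only instantons of $W+\eps\chi$ are $\gamma$ and $\iota\gamma$. A Jacobi field issued from both wells has zero second variation for $W+\eps\chi$. This second variation is that of $W$, which is non-negative, plus a non-negative term controlling $\int|y|^2$ near the midpoint. So the field vanishes on an interval, hence everywhere. \qed

\subsection{A family of examples}\label{sec.examples}

For $\alpha,\rho>0$, consider on $\R\times\R^{d-1}$
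\[
W(x_1,x')=\big((1-x_1^2)^2+\rho|x'|^2\big)^{\alpha/2}.
\]
The wells are conical when $\alpha=1$ and quartic when $\alpha=4$. Since $W(x_1,x')>W(x_1,0)$ for $x'\neq0$, the segment joining them is the only instanton. The model is $V_0=(4x_1^2+\rho|x'|^2)^{\alpha/2}$, so the instanton is admissible by Proposition \ref{prop.generic}(i), and
\[
\mu_j=\alpha\Big(\frac\rho4-1\Big),\qquad\nu_j=\frac{\sqrt{(\alpha-2)^2+2\alpha\rho}}{\alpha+2}.
\]
In particular $1-\frac m2+A>0$. Thus $M_\pm>0$ near $x_\pm$, and this persists along the segment because $Q\geq0$. So the instanton is non-degenerate, and Theorem \ref{thm.two} gives, for some $K>0$,
\[
\lambda_2-\lambda_1\sim K\,h^{\frac{4\alpha+(d-1)\sqrt{(\alpha-2)^2+2\alpha\rho}}{2(\alpha+2)}}\exp\Big(-\frac1h\int_{-1}^1\sqrt{\big((1-x^2)^\alpha-\lambda_1\big)_+}\,\dd x\Big).
\]
For $\alpha=4$, $\rho=1$ and $d=2$, the integral may be replaced by $S_0=\frac{16}{15}$, which yields \eqref{eq.example}.

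\end{document}
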